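# The Steiner ratio of the octilinear plane and of all uniform orientation metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The λ-metric on the plane is the length of a shortest path whose segments use λ equally spaced orientations. We determine its Steiner ratio for every λ ≥ 3. For the octilinear metric, λ = 4, the ratio is $(7+\sqrt2)/10$ and is attained by six points. This is smaller than the value $(2+\sqrt2)/4$ which is usually quoted. When 6 divides λ, the ratio is likewise smaller than the published value $\sqrt3/2$. The proof reduces the problem, in any normed plane, to trees with three edge directions and leaves on a lattice. Such a tree has an integral class which determines its length, and the main new ingredient is a constraint on the classes that occur.

**Contents.** 1. Introduction. 2. Geometric preliminaries. 3. Shortest trees in flat polygons. 4. Lattice trees and their classes. 5. Examples with regular unit disc. 6. Example: λ ≡ ±2 mod 6.

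## 1. Introduction

A finite set $A$ in a normed plane $X$ can be connected by a minimum spanning tree or, if extra vertices are allowed, by a Steiner minimal tree. The *Steiner ratio*
$$\rho(X)=\inf_A\ \mathrm{smt}(A)/\mathrm{mst}(A)$$
compares the two lengths. Gilbert and Pollak [GP] conjectured that it is $\sqrt3/2$ in the Euclidean plane. The argument of Du and Hwang [DH] has a gap [IT], and proofs appeared only very recently [Ba, He, Ze]. Hwang [Hw] showed that the rectilinear plane has ratio $2/3$, and by Gao–Du–Graham [GDG] no normed plane has a smaller one. Few other exact values are known.

The norms interpolating between these two cases are the *uniform orientation metrics* of circuit layout. Let $X_\lambda$ be the plane whose unit disc is the regular $2\lambda$-gon inscribed in the Euclidean unit circle, with a corner at $(1,0)$. Put $\rho_\lambda=\rho(X_\lambda)$. The cases λ = 2, 3, 4 are the rectilinear, hexagonal and octilinear planes.

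Comparison with the Euclidean norm gives $\rho_\lambda\ge\frac{\sqrt3}2\cos\frac\pi{2\lambda}$, which is $0.8001\ldots$ for λ = 4. Lee and Shen [LS] treated sets of at most four points. They stated that this bound is sharp for λ ≡ 3 mod 6, and that $\rho_\lambda=\sqrt3/2$ for λ ≡ 0 mod 6. For $\rho_4$ the literature quotes $(2+\sqrt2)/4=0.8535\ldots$, which is the ratio of a triangle; see for instance [MS]. The last two values turn out to be too large.

**Theorem 1.1.** *The Steiner ratio of the octilinear plane is $(7+\sqrt2)/10=0.84142\ldots$*

An extremal set is $\{0,\ e,\ 2e,\ e+e',\ 2e+e',\ 3e+e'\}$, where $e=\frac14(-1-\sqrt2,\,3)$ and $e'=\frac14(1+2\sqrt2,\,\sqrt2-1)$.

For the general statement let $\omega=\pi/\lambda$, let α be the multiple of ω nearest to $\pi/3$, and put
$$c=\cos\frac\omega2,\qquad p=\frac{2-\cos\alpha}{2\sin\alpha}.$$

**Theorem 1.2.** *Let λ ≥ 3.*

1. *If λ is odd, then $\rho_\lambda=cp$.*
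2. *If λ ≡ 0 mod 6, then $\rho_\lambda=\frac{\sqrt3}{2}\,c/\cos^2(\omega/4)$.*
3. *If λ ≡ ±2 mod 6, then $\rho_\lambda$ is given by the explicit formula (6.1), and is attained by a finite set.*

These are Propositions 5.2 and 5.3 and Theorem 6.1 below. The first values are as follows.

| λ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|
| $\rho_\lambda$ | .7500 | .8414 | .8455 | .8510 | .8582 | .8590 | .8529 | .8622 |
| points in our example | 3 | 6 | 3 | → ∞ | 3 | 16 | 3 | 20 |

The first half of the proof adapts ideas from the Euclidean case. Deforming an extremal set into a triangular lattice is the strategy of Du and Hwang. Measuring a subset by the bottleneck distance of a larger set is the device of Bardamov and He, and flat polygons immersed in the plane occur in [DH, Ze].

On the lattice, the Euclidean problem is finished by a linear estimate (Lemma 4.1). That estimate also suffices in parts 1 and 2, but for λ = 4 it gives only $0.79$. In part 3 the optimal number of points comes from an integrality condition. To detect it we attach four integers to a tree and restrict their possible values (Proposition 4.2).

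Section 2 recalls background. Section 3 carries out the reduction to lattices for smooth norms. Section 4 proves the constraint on classes and derives a criterion valid for every norm. Section 5 proves parts 1 and 2 of Theorem 1.2, and Section 6 proves part 3.

## 2. Geometric preliminaries

We fix notation for triangles in 2.1, recall the structure of shortest trees in 2.2, and introduce the bottleneck functional in 2.3. Indices $i,j$ are taken modulo 3.

### 2.1 Unit triangles

Let Δ be a nondegenerate triangle with vertices $v_0,v_1,v_2$. Its side vectors generate a lattice Λ, and its translates and point reflections tile the plane. Any triangle whose side vectors generate Λ is a **basis triangle**. Let $h_j$ be the differentials of the barycentric coordinates of Δ, and put
$$|e|_\Delta=\max_j|h_j(e)|=\sum_j\max(h_j(e),0).$$
The lines through 0 parallel to the sides cut out three open **sectors**, where two opposite cones count as one sector.

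A **unit triangle** has three sides of norm 1. We use the following classical fact [MSW].

**(E)** *If the unit circle contains no segment of length greater than 1, then each unit segment is a side of exactly two unit triangles. They are exchanged by the point reflection in its midpoint.*

This applies to strictly convex norms, and to $X_\lambda$ for λ ≥ 3.

If Δ is a unit triangle, the unit circle passes through the six corners of the hexagon $|e|_\Delta=1$. Convexity then gives $|e|_\Delta\le2\|e\|$. Hence distinct points of Λ are at distance at least 1, and
$$\mathrm{mst}(A)\ge|A|-1\qquad\text{for }A\subset\Lambda.\tag{2.1}$$

### 2.2 Balanced trees

Call a norm **smooth** if it is strictly convex and $C^1$ away from 0. In a shortest tree for such a norm, every Steiner point has degree three, and the norming functionals $d_i^*$ of its outgoing unit vectors $d_i$ add up to zero [DGGLW].

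It follows that $d_j^*(d_i)<0$ for $i\ne j$, so the $d_i$ positively span the plane. In particular, a shortest tree lies in the convex hull of the given points.

A tree with at least three leaves is **balanced** if all its other vertices are Steiner points of this kind. By (E) in the dual plane, there is a single triple such that the outgoing directions at each Steiner point are $(d_0,d_1,d_2)$ or $(-d_0,-d_1,-d_2)$.

### 2.3 Bottleneck distance

Let $(V,d)$ be a finite pseudometric space. Let $\hat d(u,v)$ be the least possible value of the longest step in a chain from $u$ to $v$. A pair is **tight** if $d=\hat d$ on it. Chains of tight pairs suffice to compute $\hat d$.

For $A\subset V$ let $B_V(A)$ be the weight of a minimum spanning tree of $(A,\hat d)$. By Kruskal's algorithm,
$$B_V(A)=\int_0^\infty(n_A(s)-1)\,ds,$$
where $n_A(s)$ is the number of classes of the relation $\hat d\le s$ which meet $A$. This gives the following properties; compare [Ba, §2].

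- $B_V(V)=\mathrm{mst}(V)$, and $B_V(A)$ is increasing in $A$.
- $B_V(A_1\cup A_2)\le B_V(A_1)+B_V(A_2)$ if $A_1\cap A_2\neq\emptyset$.
- $B_{V'}(\varphi A)\le B_V(A)$ for every 1-Lipschitz map $\varphi:V\to V'$.

## 3. Shortest trees in flat polygons

In this section the plane is replaced by polygons which may overlap themselves. We show that an extremal polygon exists (3.2) and can be deformed into one made of unit triangles (3.3).

### 3.1 Polygons

An **$n$-gon** $P$ is a triangulated disc whose vertex set $V$ consists of $n\ge3$ boundary points, together with a map $z:P\to X$. This map is affine on each triangle and reverses the orientation of none. The polygon is **nondegenerate** if all triangles have positive area. A 2-gon is a segment.

Measuring paths through $z$ gives a pseudometric $d$ on $P$. For $A\subset V$ let $S(A)$ be the length of a shortest tree in $P$ containing $A$, and let $B(A)=B_V(A)$.

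A distance in $P$ is a minimum over one crossing point on each separating diagonal, and a shortest tree needs at most $|A|-2$ Steiner points. So $S$ and $B$ are continuous in $z$ and in the norm. Let $\tilde\rho_n$ be the infimum of $S(A)/B(A)$ over polygons with at most $n$ vertices and subsets with $B(A)>0$. Thus $\tilde\rho_2=1$.

**Lemma 3.1.** *For every norm, $\inf_n\tilde\rho_n\le\rho(X)$.*

*Proof.* Let $T$ be an embedded shortest tree for a finite set $A_0\subset X$. Add three distant points to obtain a set $W$ whose convex hull contains $T$ in its interior, and for which $B_W(A_0)=\mathrm{mst}(A_0)$. Triangulate the hull with vertex set $W$.

Cut $T$ at the points of $A_0$. By subadditivity, one part $T'$, with leaf set $A'$, satisfies $|T'|/B_W(A')\le|T|/\mathrm{mst}(A_0)$. Lift $T'\setminus A'$ to the universal cover of $\mathrm{conv}(W)\setminus W$. The triangles of this cover are adjacent according to a tree, so those met by the lift form a polygon. Its vertices map to $W$ by a 1-Lipschitz map. Hence the lifted leaves have $S\le|T'|$ and $B\ge B_W(A')$. ∎

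**Theorem 3.2.** *Suppose the norm is smooth and $\tilde\rho_n<\tilde\rho_{n-1}$. Then some $n$-gon made of unit triangles contains an embedded balanced tree which meets $V$ exactly in its $k$ leaves and has length $\tilde\rho_n(k-1)$.*

We keep these hypotheses for the rest of the section. In a nondegenerate polygon, shortest paths bend only at vertices.

**Lemma 3.3.** *In a nondegenerate polygon, any family of straight diagonals with disjoint interiors extends to a triangulation. There is a triangulation in which all tight pairs are edges.*

*Proof.* Cut along the given diagonals, and consider a part with at least four vertices. By Gauss–Bonnet it has three Euclidean angles smaller than π, and two of them are at nonadjacent vertices. Take a Euclidean shortest path between two vertices which these separate along the boundary. It avoids both corners, so it contains a new diagonal. This proves the first claim by induction.

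A shortest path between a tight pair contains no other vertex, so it is straight. Suppose that two such segments $uv$ and $u'v'$ cross at $o$, and that $u$ is the endpoint nearest to $o$. Cutting the corner at $o$ shows that $d(u,u')$ and $d(u,v')$ are both smaller than $d(u',v')$. Then $u'v'$ is not tight. ∎

### 3.2 Compactness

Call a space **reducible** if it is obtained by joining polygons with fewer than $n$ vertices at vertices, in the pattern of a tree. Cutting a shortest tree at the joints shows that $S\ge\tilde\rho_{n-1}B$ in such a space.

**Lemma 3.4.** *Let $P$ be an $n$-gon with $S(A)<\tilde\rho_{n-1}B(A)$.*

*(a) After a change of triangulation which preserves the associated metric space, $P$ is nondegenerate.*

*(b) The diameter of $V$ is at most $3S(A)$.*

*Proof.* (a) A diagonal of length zero makes the metric space reducible. So does a side of length zero, since its triangle can be collapsed. Thus all edges have positive length.

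Among the degenerate triangles choose $uvw$ whose long edge $uw$ is as long as possible. If $uw$ is a side of $P$, the space is two smaller polygons joined at $v$, which is excluded. So $uw$ borders a second triangle $uwv'$, and we replace it by $vv'$.

If $uwv'$ is nondegenerate, the new edge divides it into two nondegenerate triangles. Otherwise $v'$ also lies between $u$ and $w$, and $vv'$ is shorter than $uw$. In both cases the metric space is unchanged. The pair (number of degenerate triangles, total edge length) decreases lexicographically, so the process ends.

(b) Assume $P$ nondegenerate. Let $a,a'$ be consecutive points of $A$ on the boundary, and let γ be a shortest path from $a$ to $a'$. It has length at most $S(A)$. So it suffices to show that each vertex $w$ of the boundary arc between $a$ and $a'$ lies on γ.

Suppose not, and let $U$ be the component of $P\setminus\gamma$ containing $w$. It contains no point of $A$. Send $o\in U$ to the point of γ at arclength $\min(d(a,o),|\gamma|)$, and fix all other points. This retracts $P$ onto $P\setminus U$ without increasing lengths. Passing to $P\setminus U$ therefore does not increase $S(A)$ or decrease $B(A)$.

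But $P\setminus U$ is a chain of segments and smaller polygons, attached along a proper subarc of the boundary of $\overline U$. It is reducible, a contradiction. ∎

Consequently $\tilde\rho_n$ is attained, and the minimizing pairs $(P,A)$ form a compact set up to translation and scaling. Call a minimizing pair **extremal** if $k=|A|$ is least possible. Then $k\ge3$, because $S\ge B$ for two points.

### 3.3 Deformation

Let $(P,A)$ be extremal and nondegenerate, and let $T$ be a shortest tree for $A$.

Suppose some $w\in V$ lies on $T$ without being a leaf. Split $T$ at $w$ into two trees, and let $A_1,A_2$ consist of $w$ and the points of $A$ on each. Since $B(A)\le B(A_1)+B(A_2)$, both sets are minimizing. This gives $2k\le|A_1|+|A_2|\le k+2$, which is false. Hence $T\cap V=A$ is the set of leaves.

Near any other point of $T$ the polygon is a disc or a half-disc. Planar shortest trees stay in convex hulls, so $T$ is locally shortest in the plane. Therefore $T$ is balanced, and $T\setminus A$ lies in the interior of $P$.

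**Lemma 3.5.** *Triangulate $P$ so that all tight pairs are edges, and let $\ell\in\mathbb R^{2n-3}$ be the vector of edge lengths. Suppose that $\ell'$ is close to ℓ, and that tight edges of equal length for ℓ have equal length for $\ell'$. Then a nearby extremal pair has edge lengths $\ell'$.*

*Proof.* Move the $n$ vertices and the $k-2$ Steiner points so that every edge of $T$ keeps its direction. Modulo translations, the positions form a vector space $\mathcal E$ of dimension $2n-3$. Near the initial position $z$ the moved tree lies in the moved polygon, and its length $L$ is linear on $\mathcal E$. Thus
$$\tilde\rho_nB\le L\ \text{ near }z,\text{ with equality at }z.\tag{3.1}$$

Pairs which are not tight remain so under small moves. Hence near $z$ the function $B$ is the minimum of finitely many convex functions φ. Each is obtained by choosing a spanning tree on $A$, joining the ends of each of its edges by a chain of pairs tight at $z$, and adding up the longest steps of these chains.

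We claim that the edge lengths are local coordinates on $\mathcal E$. Let $\dot z$ lie in the kernel of their differential. Suppose $\dot z_u\ne\dot z_v$ for every edge $uv$. By strict convexity, all edges are then strictly longer at $z\pm s\dot z$ than at $z$. So $B$ increases in both directions, contrary to (3.1).

We may therefore assume that $\dot z$ vanishes at both ends of some edge. At the third vertex of an adjacent triangle it is annihilated by two independent functionals. By induction it vanishes on $V$. A Steiner point with two fixed neighbours is fixed, so $\dot z=0$. The claim follows from the inverse function theorem.

Let $z'\in\mathcal E$ have lengths $\ell'$, and put $z''=2z-z'$. Choose φ with $\varphi(z'')=B(z'')$. As $z''$ is close to $z$, also $\varphi(z)=B(z)$. Optimal chains and minimum spanning trees depend only on how the tight edges are ordered by length. This order is the same at $z'$, so $\varphi(z')=B(z')$. Convexity and (3.1) give
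$$2B(z)\le B(z')+B(z'')\le\frac{L(z')+L(z'')}{\tilde\rho_n}=2B(z).$$
Thus equality holds in (3.1) at $z'$. ∎

*Proof of Theorem 3.2.* Let $\ell_0$ be the least distance between two vertices. Choose an extremal pair maximizing $\ell_0/\text{perimeter}$. By Lemma 3.5 we may add a small constant to all edge lengths. This increases the quotient unless the perimeter is $n\ell_0$. So after scaling, all sides have length $\ell_0=1$. The tight pairs are now the pairs at distance 1.

Among such extremal pairs choose one with the most pairs at distance 1, and triangulate it by Lemma 3.3. For $s\ge1$ the lengths $\min(\ell_e,s)$ satisfy the strict triangle inequalities. Consider those $s$ for which they are realized by an extremal pair with $\ell_0=1$.

This set contains all large $s$ and is closed. At each of its points $s>1$, maximality shows that there are no new tight pairs, so Lemma 3.5 allows $s$ to decrease. Hence the set contains 1. The resulting polygon is made of unit triangles and has $B(A)=k-1$. ∎

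## 4. Lattice trees and their classes

Subsection 4.1 gives the linear estimate, 4.2 the constraint on classes, and 4.3 combines them with Section 3.

Let Δ be a triangle with a vertex at 0, and let Λ be its lattice. Let Σ be the metric completion of the universal cover of $X\setminus\Lambda$, and call the added points **nodes**. The tiling by any basis triangle lifts to a triangulation of Σ whose dual graph is a tree.

By (E), the polygon of Theorem 3.2 embeds in such a surface. So let $T\subset\Sigma$ be an embedded balanced tree which meets the nodes exactly in its $k=N+1$ leaves. Let $D_i$ be the sum of its edges parallel to $d_i$, each taken as a positive multiple of $d_i$. The length of $T$ is $\sum\|D_i\|$.

### 4.1 Hexagonal length

The following estimate goes back to [DH, dW]. The proof is that of [Ba, Lemma 6.1].

**Lemma 4.1.** *For every basis triangle $\Delta'$ we have $\sum_i|D_i|_{\Delta'}\ge N$.*

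*Proof.* For each node, take the function which is affine on the lifted tiles, equals 1 at that node, and vanishes at all others. Orient $T$ away from one leaf. The left side is the total increase of all these functions along $T$. The function of each other leaf increases by at least 1. ∎

### 4.2 The class of an interlacing tree

We say that $T$ **interlaces** Δ if each sector contains one of the $d_i$. Since the $d_i$ positively span the plane, we can then change all their signs if necessary and number them so that
$$h_i(d_i)>0>h_j(d_i)\qquad(j\ne i).$$

Let $f=(f_0,f_1,f_2)$ be linear functionals with sum zero. The **class** of $T$ is the function $Z(f)=\sum f_i(D_i)$. If all $f_i$ have norm at most 1, we call $f$ a **calibration**, and then $Z(f)\le\sum\|D_i\|$.

When $Z(f)$ is written as a sum over the endpoints of the edges, the terms at each Steiner point cancel. What remains is a sum of terms $\pm f_i(\text{leaf})$. This is Maxwell's formula [GP]. Put
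$$\Gamma(f)=\sum_if_i(v_i),\qquad R_j(f)=f_{j+1}(v_{j+1}-v_j).$$

**Proposition 4.2.** *Suppose $T$ interlaces Δ. After possibly reversing the cyclic order of the indices, there are integers $m,E\ge0$ and $x_0,x_1,x_2$ such that*
$$Z=m\Gamma+\sum_jx_jR_j,\qquad N=2m+\sum_jx_j-E,\tag{4.1}$$
$$\sum_j\max(-x_j,0)\le5E,\qquad x_j\le x_{j+1}+x_{j-1}+1+27E\ \text{ for all }j.\tag{4.2}$$

*Proof.* *Step 1: the numbering.* Rescale the $d_i$ by positive factors so that their sum is zero. Put $\kappa_i(o)=\pm\det(d_i,o-v_i)$, with the common sign for which $\kappa_i(v_{i+1})>0>\kappa_i(v_{i-1})$. The sum $\kappa=\sum\kappa_i$ is constant. Reversing the cyclic order changes its sign, so we may assume $\kappa\ge0$.

*Step 2: the class.* We have $D_i=-\sum_{j\ne i}h_j(D_i)(v_i-v_j)$ and $f_{j-1}(v_{j-1}-v_j)=\Gamma-R_j$. Hence (4.1) holds with
$$m=-\sum_jh_j(D_{j-1})\ge0,\qquad x_j=h_j(D_{j-1}-D_{j+1}),\qquad E=\sum_ih_i(D_i)-N.$$
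Maxwell's formula gives $D_i-D_j\in\Lambda$. As $\sum h_j=0$, these numbers are integers.

*Step 3: pieces.* Cut $T$ into **pieces** at its crossings with the sides of the tiles. A Steiner point lying on a side is assigned to either adjacent tile. An edge which leaves it into the other tile is regarded as beginning with a segment of length zero.

Identify each tile with Δ by a translation or a point reflection. Orient each segment of type $i$, meaning parallel to $d_i$, in the direction $d_i$ in Δ. Each Steiner point is then a source or a sink. Let there be $n_+$ sources and $n_-$ sinks.

A segment of type $i$ begins at a source, or at an **entry** on the side opposite $v_i$. It ends at a sink, at a leaf $v_i$, or at an **exit**. The exit is *positive* if it lies on $v_iv_{i+1}$, where $\kappa_i>0$. It is *negative* if it lies on $v_iv_{i-1}$, where $\kappa_i<0$.

Each crossing gives two entries, or two exits of the same sign. They lie at points of Δ which are symmetric about the midpoint of a side. When adding up increments of barycentric coordinates, we may therefore move all entries and exits to midpoints.

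Let there be $I$ entries and $O$ exits. Adding the increments of the $i$-th coordinate along the segments of type $i$, and counting the two ends of all segments, gives
$$\sum_ih_i(D_i)=k+\tfrac12O+n_--n_+,\qquad k+O+3n_-=I+3n_+.$$
Put $M=I-3n_-$. Since $n_++n_-=k-2$, we obtain
$$2E=M+n_-,\qquad\#\{\text{pieces}\}=1+\tfrac12(I+O)=k-2+M.$$

In the same way $2x=\sum_K\xi(K)$, where $x=(x_0,x_1,x_2)$ and $K$ runs over the pieces. Here $\xi(K)\in\mathbb Z^3$ is a sum over the exits and entries of $K$. In terms of the standard basis $\varepsilon_j$, one of type $i$ contributes

- $\varepsilon_{i+1}$ if it is a positive exit,
- $-\varepsilon_{i-1}$ if it is a negative exit,
- $\varepsilon_{i-1}-\varepsilon_{i+1}$ if it is an entry.

*Step 4: counting irregular pieces.* Let $\deg K$ be the number of entries and exits of $K$. Let $\mu(K)$ be $\deg K$ minus the number of sides on which they lie, so that $\deg K\le3+\mu(K)$.

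Since $T$ has no cycle, a side crossed $l\ge1$ times is met by at least $l+1$ pieces. It thus contributes at most $l-1$ to $\sum\mu(K)$. It follows that $\sum\mu(K)$ is at most the number of pieces minus the number of tiles which contain them. These tiles form a polygon with at least $k$ vertices, so there are at least $k-2$ of them. Hence
$$\sum_K\mu(K)\le M.$$
In particular $M\geq0$ and $E\ge0$.

Call $K$ *regular* if its only Steiner point is a source and $\mu(K)=0$. Call it *straight* if it has no Steiner point, and *exceptional* otherwise. A straight piece has one entry, so there are at most $I$ of them. An exceptional piece contains a sink or has $\mu>0$, so there are at most $n_-+M$ of them.

*Step 5: signs.* Suppose $K$ has no entry. Then it has at least as many sources as sinks. Since $\kappa_i$ is constant on segments of type $i$, the values $\kappa_i$ at the exits of $K$ add up to a nonnegative multiple of κ. So if $K$ has a negative exit, it also has a positive one. In every case, therefore, a piece has at most $2+\mu(K)$ negative exits.

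Let $K$ be regular. If all its exits are positive, $\xi(K)$ is a sum of $\deg K$ distinct basis vectors. Suppose instead that it has a negative exit of type $i$. Its positive exit lies on another side, so it has type $i+1$. Both sides at $v_{i-1}$ are now used, and the third segment ends at a leaf. Thus $\xi(K)=0$ and $\deg K=2$. In both cases
$$\xi(K)\ge0,\qquad\psi_j(K):=(\xi_j-\xi_{j+1}-\xi_{j-1})(K)\le2-\deg K.$$

*Step 6: the inequalities.* In a straight piece, a negative exit cancels the positive term of the entry. So negative coordinates of the $\xi(K)$ come only from entries and from negative exits of exceptional pieces. Their total size is at most
$$I+2(n_-+M)+M=4M+5n_-\le10E.$$
This is the first inequality of (4.2).

Next, $\sum_K(2-\deg K)=2$, and every piece satisfies $\psi_j(K)\le(2-\deg K)+3\deg K$. The degrees of the pieces which are not regular add up to at most
$$2I+3(n_-+M)+M=6M+9n_-\le18E.$$
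Hence $\sum_K\psi_j(K)\le2+54E$, which is the second inequality. ∎

### 4.3 A criterion for arbitrary norms

**Proposition 4.3.** *Let $X$ be any normed plane and let $\rho(X)<\rho\le1$. There exist a unit triangle Δ, unit vectors $d_i$ having norming functionals with sum zero, nonnegative multiples $D_i$ of the $d_i$, and an integer $N\geq 2$, such that*
$$\sum_i\|D_i\|<\rho N,\qquad\sum_i|D_i|_{\Delta'}\ge N\ \text{ for every basis triangle }\Delta'.\tag{4.3}$$
*Moreover, one of the following holds.*

*(a) Some sector of Δ contains none of the $d_i$.*

*(b) For some numbering of the vertices, (4.1) and (4.2) hold with integers $m,E\ge0$ and $x_j$.*

*Proof.* By Lemma 3.1 some polygon has $S(A)/B(A)<\rho'<\rho$. This remains true for a sequence of smooth norms converging to the given one. For each of them, Theorem 3.2 gives a tree of length less than $\rho'N$, with $N$ bounded along the sequence.

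Apply Lemma 4.1 to these trees, and Proposition 4.2 to those which interlace. Pass to a subsequence along which all data converge, the integers are constant, and either all trees interlace or none does. The assertions pass to the limit. ∎

In particular,
$$\rho(X)\ge\min_{\Delta}\ \min_{e\ne0}\ \|e\|/|e|_\Delta,\tag{4.4}$$
where Δ runs over the unit triangles.

## 5. Examples with regular unit disc

From now on $X=X_\lambda$ with λ ≥ 3. We list the unit triangles in 5.1 and treat odd λ in 5.2. Subsection 5.3 constructs the trees used for even λ, and 5.4 applies them when 6 divides λ. Let Ω be the covolume of Λ.

### 5.1 Unit triangles

If $3\mid\lambda$, then $\alpha=\pi/3$, and by (E) every unit triangle is equilateral in the Euclidean sense. Otherwise $3\alpha=\pi-s\omega$ with $s=\pm1$, and we put
$$t=\tan\frac\alpha2,\qquad\tau=\tan\frac\omega2,\qquad y_*=\tfrac14(1+t^2)\sin\omega.$$
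The identities below can be checked by substituting
$$p=\frac{1+3t^2}{4t},\quad\tau=s\frac{1-3t^2}{t(3-t^2)},\quad\frac c{\cos(\alpha/2)}=\frac{t(3-t^2)}{1+t^2},\quad y_*=s\frac{t(3-t^2)(1-3t^2)}{2(1+t^2)^2}.\tag{5.1}$$

For $0\le u\le1$ let $y=uy_*$, $x=1-\tau y$ and $H=2c/\cos(\alpha/2)-tx$. Let $\Delta_u$ be the triangle with clockwise vertices
$$v_0=0,\qquad v_1=\tfrac12(x-y/t,\ H+y),\qquad v_2=(x,y).$$

**Lemma 5.1.** *Let $3\nmid\lambda$. Up to translations and rotations by multiples of ω, the unit triangles are the $\Delta_u$. The side vectors of $\Delta_u$ lie on three sides of the unit circle whose normal lines are separated by the angles $\alpha,\alpha,\pi-2\alpha$. Exactly one side vector is a corner if $u\in\{0,1\}$, and none is otherwise.*

*Proof.* The vector $v_2$ moves from the corner $(1,0)$ along the side with normal angle $\omega/2$. The angles $\pi/2\mp\alpha/2$ are also normal angles of sides. The vectors $v_1$ and $v_1-v_2$ have component $c$ along these two normals, respectively.

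Their tangential components, with suitable signs, are
$$\frac{x\mp y/t}{2\cos(\alpha/2)}-ct.$$
These are affine in $u$. Divided by the half-length $\sin(\omega/2)$ of a side, both equal $s(1-t^2)/2$ at $u=0$. At $u=1$ they equal $s$ and $-s(1-t^2)/2$, in some order. This proves the assertions about $\Delta_u$.

By (E), $\Delta_1$ is a rotated copy of $\Delta_0$. The rotated families therefore join into a periodic family in which all side vectors move counterclockwise. Every unit vector occurs as a side, and (E) shows that the list is complete. ∎

### 5.2 Odd λ

**Proposition 5.2.** *If λ is odd, then $\rho_\lambda=cp$.*

*Proof.* The determinant of two corners is at most $c$, so $|\det(e,e')|\le c\|e\|\|e'\|$. Thus $|e|_\Delta\le c\|e\|/\Omega$ for every unit triangle. If $3\mid\lambda$, the sides have Euclidean length at least $c$, so $\Omega\ge c^2p$. Otherwise
$$\Omega=\tfrac12(xH+y^2/t)=c^2p+\tfrac12(1/t-t\tau^2)(y-y_*/2)^2\ge c^2p.$$
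Now (4.4) gives $\rho_\lambda\ge cp$.

Conversely, rotate coordinates so that $(0,1)$ is a corner. Then $0$ and $\pm\alpha$ are normal angles of sides. So the points $(\pm c/2,0)$ and $(0,cp)$ have mutual distances at least 1. Join them to $(0,\frac c2\cot\alpha)$. The three segments are parallel to corners and have total length $2cp$. ∎

### 5.3 Ladders

Let λ be even, so that $(0,1)$ and $(\sin\alpha,\pm\cos\alpha)$ are corners. Take $\Delta=\Delta_u$. If $3\mid\lambda$, take instead a clockwise unit triangle with $v_0=0$ and $0\le\arg v_2\le\omega/2$. Write $v_2=(x,y)=a+a'$, where
$$a=(x-x')(1,\cot\alpha),\qquad a'=x'(1,-\cot\alpha),\qquad x'=\tfrac12(x-y\tan\alpha).$$

Let Π be the parallelogram spanned by $a$ and $a'$. It lies in the two tiles adjacent to $[0,v_2]$, because
$$\arg v_2\le\tfrac\pi2-\alpha\le\arg v_1,\qquad\arg(v_1-v_2)\le\tfrac\pi2+\alpha.$$
Its lattice translates thus form non-overlapping chains parallel to $v_2$.

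A **ladder** is built as follows. Start on the upper boundary of a chain and move vertically upwards. On reaching a parallelogram of the next chain, cross it parallel to one pair of its sides, ending on the side opposite the one just hit. Join the two ends of this crossing, along those two sides, to the two lattice corners of the parallelogram. Then continue upwards from the end of the crossing.

Each step connects two new lattice points. It uses one vertical segment and a further length $\|a\|+\|a'\|=x/\sin\alpha$.

### 5.4 λ divisible by 6

**Proposition 5.3.** *If $6\mid\lambda$, then $\rho_\lambda=\frac{\sqrt3}2\,c/\cos^2(\omega/4)$.*

*Proof.* Let the sides of a unit triangle make the angle $\psi\in[0,\omega/2]$ with the nearest corners. Their Euclidean length is $l=c/\cos(\omega/2-\psi)$. The altitudes also make the angle ψ with the nearest corners, so
$$\min_e\frac{\|e\|}{|e|_\Delta}=\frac{\sqrt3\,l}{2\cos\psi}.$$
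This is least at $\psi=\omega/4$, and (4.4) gives the lower bound.

For the upper bound take $\arg v_2=\psi=\omega/4$, and start a ladder at a uniformly random horizontal position modulo $x$. Each step translates this position modulo $x$, so it stays uniform. The mean length of a step is therefore
$$\frac{2x}{\sqrt3}+\frac{\Omega-\operatorname{area}\Pi}x=\frac{\sqrt3\,l}{\cos\psi},$$
since $\Omega=\frac{\sqrt3}2(x^2+y^2)$ and $\operatorname{area}\Pi=(x^2-3y^2)/(2\sqrt3)$. Let the number of steps tend to infinity and use (2.1). ∎

## 6. Example: λ ≡ ±2 mod 6

This section proves the remaining part of Theorem 1.2, which includes Theorem 1.1. Some open questions are collected in 6.6.

### 6.1 Outline

Keep the notation of 5.1. Thus $s=1$ for λ ≡ 4 and $s=-1$ for λ ≡ 2 mod 6. Put
$$b=\tfrac12\tau(1-t^2),\qquad\theta=y_*(1/t+\tan\alpha),\qquad\eta=y_*(1/t+\tau),\qquad\zeta_m=\eta+m\theta.$$
Let $r=1$ if $s=1$, and $r=1+\theta$ if $s=-1$.

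**Theorem 6.1.** *For λ ≥ 4 with λ ≡ ±2 mod 6, the Steiner ratio $\rho_\lambda$ equals*
$$\rho:=p-\tfrac12b\theta(1+C),\qquad\text{where}\quad C=\max_{m\in\mathbb Z_{\ge0}}\frac{1+\theta-2r/\zeta_m}{(2m+1)\theta}.\tag{6.1}$$
*If the maximum occurs at $m$, the ratio is attained by $2m+2$ points.*

The proof has four steps.

1. We write down a family of calibrations and evaluate Γ and the $R_j$ on it (6.2).
2. A ladder which closes up has ratio at most ρ (6.3).
3. A suitable calibration rules out case (b) of Proposition 4.3 (6.4).
4. The inequalities (4.3) rule out case (a) (6.5).

We first record some numerical bounds. The terms in (6.1) are eventually positive and tend to zero, so the maximum exists and $C>0$.

For λ = 4 we have $p=\sqrt2-\frac12$, $b=3-2\sqrt2$, $\theta=1/\sqrt2$ and $\eta=2-\sqrt2$. The terms with $m\ge6$ are below $(1+\theta)/(13\theta)<1/5$. Inspecting the others gives $C=1/5$, at $m=2$. Hence $\rho=(7+\sqrt2)/10$.

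For λ ≥ 8 we have $\omega\le22.5^\circ$ and $54^\circ\le\alpha\le67.5^\circ$. This gives $y_*\le0.139$, $\theta\le0.55$, $\eta\le0.31$ and $b\le0.075$. Since $\frac25\zeta+2/\zeta\ge1.78$ for all $\zeta>0$,
$$1+\theta-2r/\zeta_m\le\tfrac25(\zeta_m-\eta)\le\tfrac15(2m+1)\theta.$$
Using $p\ge\sqrt3/2$, we have in all cases
$$0<C\le1/5,\qquad\theta<0.71,\qquad\eta<1,\qquad\rho\ge0.84.\tag{6.2}$$

### 6.2 Calibrations

For $0\le w\le1$ let $\phi=b(2w-1)$ and
$$f_0=\Big(-p-\frac\phi2,\ \frac{\phi\tan\alpha-1}2\Big),\qquad f_1=(\phi,1),\qquad f_2=\Big(p-\frac\phi2,\ \frac{-\phi\tan\alpha-1}2\Big).$$
These functionals have sum zero. They take the value 1 on the corners $(-\sin\alpha,-\cos\alpha)$, $(0,1)$ and $(\sin\alpha,-\cos\alpha)$, respectively. Their components perpendicular to these corners are bounded in absolute value by
$$\frac{|2\cos\alpha-1|}{2\sin\alpha}+\frac b{2\cos\alpha}=\tau.$$
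So they have norm 1, and $f$ is a calibration.

Put $g=p-\frac12b\theta$, so that $\rho=g-\frac12b\theta C$. Let $\eta'=y_*(\tan\alpha+\tau)$ and
$$F(u,w)=ru+w-\eta uw-\tfrac12(1+\theta),\qquad G(u,w)=F(u,w)+\theta(1-u)+(\eta-\eta')uw.$$
Evaluating $f$ on $\Delta_u$ and simplifying with (5.1) gives
$$\begin{gathered}\Gamma=2g-b\theta uw,\qquad R_0=g+bF(u,w),\qquad R_2=g+bG(u,w),\\ R_1=\begin{cases}g+bG(w,u)&\text{if }s=1,\\ g+bF(w,u)&\text{if }s=-1.\end{cases}\end{gathered}\tag{6.3}$$

### 6.3 The upper bound

Let $m$ attain the maximum in (6.1). Then $\zeta_m>2r/(1+\theta)>1$, so we may take $u=1/\zeta_m$. This choice means that
$$my(1/t+\tan\alpha)=x-y/t.\tag{6.4}$$

Put $e=v_1-v_2$, whose horizontal component is $-\frac12(x+y/t)$, and start a ladder at 0. By induction on $l\le m$, it leaves $\Pi+le$ on the side $le+[0,a]$, at horizontal distance $\frac12ly(1/t+\tan\alpha)$ from $le$. By (6.4), the next vertical segment ends exactly at the lattice point $(m+1)e+v_2$. We stop there.

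The resulting tree has the $2m+2$ leaves
$$0,\qquad le\ \text{ and }\ le+v_2\quad(1\le l\le m),\qquad(m+1)e+v_2.$$
Its edges are normed by the $f_i$. By Maxwell's formula and (6.3), its length is
$$f_1\big((m+1)e+v_2\big)-mf_0(v_2)=m\Gamma+R_0=(2m+1)g+b\Big(\frac r{\zeta_m}-\frac{1+\theta}2\Big)=(2m+1)\rho.$$
By (2.1), these points have ratio at most ρ. For λ = 4 they are the six points of the introduction.

### 6.4 The interlacing case

Write $\delta_j=R_j-\rho$. Let $J=\{0\}$ if $s=1$, and $J=\{0,1\}$ if $s=-1$.

**Lemma 6.2.** *For every $u\in[0,1]$ there is $w\in[0,1]$ such that*
$$\Gamma\ge2\rho,\qquad\delta_j\ge-10^{-3}\ \text{ for all }j,\qquad\delta_j\ge0\ \text{ for }j\notin J,\qquad2\delta_i+\delta_j\ge0\ \text{ for }i\ne j.$$

*Proof.* First let $u\ge C$ and take $w=C/u$. Then $\Gamma=2\rho$ and
$$\delta_0=b(ru+w-\sigma),\qquad\text{where}\quad\sigma=\tfrac12(1+\theta)+(\eta-\tfrac12\theta)C>0.$$
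The definition of $C$ says that $\sigma\le r/\zeta_m+C\zeta_m$ for all $m$. Choose $\zeta=\zeta_m$ within $\theta/2$ of $\zeta_*=\sqrt{r/C}\ge\sqrt5$. By (6.2),
$$\sigma^2-4rC\le(C\zeta-r/\zeta)^2=C^2(\zeta-\zeta_*)^2(1+\zeta_*/\zeta)^2\le\tfrac14\theta^2C.\tag{6.5}$$
Consequently
$$\delta_0\ge b(2\sqrt{rC}-\sigma)\ge-\tfrac1{16}b\theta^2\sqrt C\ge-0.02\,b\theta.$$
This is at least $-10^{-3}$ for λ ≥ 8. For λ = 4 we have $\sigma=9/10$, and $b(2/\sqrt5-9/10)>-10^{-3}$.

Suppose $s=1$. Then $F$ is symmetric and $\eta\ge\eta'$, so
$$\delta_1\ge\delta_0+b\theta(1-w),\qquad\delta_2\ge\delta_0+b\theta(1-u).$$
If $\delta_0\ge0$ we are done. Otherwise $u+w<\sigma\le0.91$ by (6.5), so $\delta_1,\delta_2\ge0.07\,b\theta\ge-2\delta_0$.

Suppose $s=-1$. Then $\delta_1=b(u+rw-\sigma)$ has the same lower bounds as $\delta_0$. Since $(2r+1)(r+2)=9r+2\theta^2$, the inequality of the means gives
$$\min(2\delta_0+\delta_1,\ \delta_0+2\delta_1)\ge b\Big(2\sqrt{(9r+2\theta^2)C}-3\sigma\Big).$$
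The right side is nonnegative by (6.5). In this case $G$ is symmetric, so to bound $\delta_2$ we may assume $u\le\sqrt C<0.45$. As $\eta'-\eta\le\theta$, we get $\delta_2\ge(-0.02+0.55-0.2)\,b\theta$. This exceeds both $-2\delta_0$ and $-2\delta_1$, and is positive.

Finally let $u\le C$ and take $w=1$. The required inequalities are affine in $u$, and they hold at $u=C$. They also hold at $u=0$, where $\Gamma=2g$ and all $R_j\ge g$. ∎

**Lemma 6.3.** *For $j\in J$, an integer $m\ge0$ and $u\in[0,1]$, there is $w\in[0,1]$ with $m\Gamma+R_j\ge(2m+1)\rho$.*

*Proof.* With $(r_1,r_2)$ equal to $(r,1)$ or $(1,r)$, we have
$$m\Gamma+R_j=(2m+1)g+b\big(r_1u+r_2w-\zeta_muw-\tfrac12(1+\theta)\big).$$
If $\zeta_m\ge r_1$, take $w=r_1/\zeta_m$. The bracket becomes $r/\zeta_m-\frac12(1+\theta)$, and (6.1) applies. Otherwise take $w=1$, which makes the bracket positive. ∎

**Proposition 6.4.** *For the number ρ of (6.1), case (b) of Proposition 4.3 does not occur.*

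*Proof.* After a reflection if necessary, the vertices are numbered clockwise. By Lemma 5.1 and a cyclic shift of the indices we may assume $\Delta=\Delta_u$. The calibration of Lemma 6.2 and (4.1) give
$$0>\sum_i\|D_i\|-\rho N\ge\sum_j\delta_jx_j+\rho E.\tag{6.6}$$
Each $R_j$ is the value of a unit functional on a unit vector, so $\delta_j\le1-\rho\le0.16$.

If all $\delta_j\ge0$, then by (4.2) the right side of (6.6) is at least $(0.84-0.8)E\ge0$, a contradiction.

So some $\delta_j=-\delta$ is negative. Then $j\in J$, and the other two are at least $2\delta$. Write
$$\sum_i\delta_ix_i=-\delta(x_j-x_{j+1}-x_{j-1})+\sum_{i\ne j}(\delta_i-\delta)x_i.$$
If $E\ge1$, this is at least $-0.028E-0.8E$ by (4.2), again contradicting (6.6).

Hence $E=0$ and all $x_i\ge0$. Now (6.6) and (4.2) give
$$2(x_{j+1}+x_{j-1})<x_j\le x_{j+1}+x_{j-1}+1.$$
By integrality $x_j=1$ and the other two vanish. Thus $Z=m\Gamma+R_j$ and $N=2m+1$. Lemma 6.3 now gives $\sum\|D_i\|\ge\rho N$, contrary to (4.3). ∎

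### 6.5 The non-interlacing case

**Proposition 6.5.** *For the number ρ of (6.1), case (a) of Proposition 4.3 does not occur.*

*Proof.* By (4.3), it suffices to find a convex combination ν of norms $|\cdot|_{\Delta'}$ with $\rho\,\nu(d_i)\le1$ for all $i$.

We first locate the $d_i$; compare [BTWZ]. Their norming functionals are the side vectors of a unit triangle in the dual plane. The dual unit disc is again a regular $2\lambda$-gon, and the normals of its sides are the corners of $X_\lambda$.

By Lemma 5.1, either all $d_i$ are corners, or two are corners and the third lies between two adjacent corners. In the second case the dual triangle is mirror symmetric, so either of these two corners completes a triple with angles $\alpha,\alpha,\pi-2\alpha$. Thus the angles between consecutive lines $\mathbb Rd_i$ always lie between α and $\pi-2\alpha$. They differ from $60^\circ$ by at most $2\omega/3$.

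*The case λ ≥ 8.* The sides of Δ have Euclidean lengths in $[c,1]$. So its angles differ from $60^\circ$ by less than $1.4^\circ$, and its altitudes are at least $\sqrt{c^2-1/4}>0.8437$. Put $\chi=2\omega/3+1.4^\circ$.

Choose arguments $\beta_0<\beta_1<\beta_2$ of the side lines and $\gamma_0<\gamma_1<\gamma_2$ of the lines $\mathbb Rd_i$, each triple spanning less than π, such that the empty sector gives $\gamma_0\le\beta_0<\beta_1\le\gamma_1$. Any two of the numbers $\gamma_i-\beta_i$ differ by at most χ. One of them is nonpositive and one is nonnegative, so all have absolute value at most χ.

Every altitude makes an angle of at least $28.6^\circ$ with every side. Hence
$$1/|d_i|_\Delta\ge0.8437/\cos(28.6^\circ-\chi).$$
For λ = 8 this exceeds $0.863$, whereas $\rho<g<0.861$. For λ ≥ 10 it exceeds $0.874$, whereas $\rho<p<0.873$. So we may take $\nu=|\cdot|_\Delta$.

*The case λ = 4.* Let $\Delta=\Delta_u$. One sector $S_0$ contains the corner at $45^\circ$, and another sector $S_1$ contains the corner at $90^\circ$. For $0<u<1$, the third sector contains the closed side from $135^\circ$ to $180^\circ$.

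Up to sign, two of the $d_i$ are adjacent corners at angles γ and $\gamma+45^\circ$, and the third has angle in $[\gamma+90^\circ,\gamma+135^\circ]$. So the third sector can be empty only if $u\in\{0,1\}$. The reflection in the line of angle $67.5^\circ$ exchanges $u$ with $1-u$ and $S_0$ with $S_1$. We may thus assume that $S_0$ is empty or that $u=0$.

Let $\Delta'$ have side vectors $v_1$, $v_1-v_2$ and $2v_1-v_2$. Put
$$\nu=(1-\mu)|\cdot|_\Delta+\mu|\cdot|_{\Delta'},\qquad\mu=(1-u^2)/8.$$
We claim that $\rho\nu\le1$ on the unit circle outside $S_0$. By convexity it is enough to check $v_1$, $v_2$ and three corners. We have $\nu(v_1)=1$ and $\nu(v_2)=1+\mu<1/\rho$. With coefficients rounded to six decimals,
$$\Omega/\rho=0.942326-0.059723\,u(1-u),$$
and the corners give the following.

| corner | $\Omega\nu$ | lower bound for $\Omega/\rho-\Omega\nu$ |
|---|---|---|
| $90^\circ$ | $1-0.085786u-\mu(0.5-0.292893u)$ | $0.0048-0.0134u+0.0366u^3$ |
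| $135^\circ$ | $0.914214-0.121320u+0.207107\mu(1-u)$ | $0.002+0.06u$ |
| $180^\circ$ | $0.792893+0.121320u+\mu(0.792893-0.085786u)$ | $0.0503-0.1704u+0.1481u^2$ |

The cubic has minimum above $0.001$ on $[0,1]$, and the quadratic has negative discriminant. This proves the claim. For $u=0$ the norm ν is symmetric about the vertical axis, so the inequality holds on the whole unit circle. ∎

### 6.6 Summary and further questions

If $\rho_\lambda<\rho$, then Proposition 4.3 produces data of type (a) or (b). Propositions 6.4 and 6.5 exclude both. The ladder of 6.3 has ratio at most ρ, so it is extremal. This proves Theorem 6.1, and with it Theorems 1.1 and 1.2.

Sections 3 and 4 apply to every norm, but the non-interlacing trees were excluded by estimates special to regular polygons.

**Question 6.6.** Is there a smooth norm whose Steiner ratio is attained by a non-interlacing lattice tree?

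**Problem 6.7.** Extend Proposition 4.2 to non-interlacing trees, and determine the Steiner ratios of the $\ell_p$ planes.

Such an extension would also bear on the conjecture that a normed plane and its dual have the same Steiner ratio [DGGLW]. This is known for sets of at most five points [WDG].
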